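\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\SDC}{\mathrm{SDC}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The transition space of the Lyapunov exponent]{A short proof that $G^2$ is the transition space for the continuity of the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Liang, Tao and You: for every strong Diophantine frequency, the Lyapunov exponent of quasiperiodic $\SL$-cocycles is continuous in the Gevrey space $G^s$ if $1<s<2$, and is not if $s>2$. The discontinuity point is a limit of explicit conjugates of diagonal cocycles, so no singular direction has to be estimated. The same construction recovers their examples for less Diophantine frequencies.
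\end{abstract}

\maketitle

\section{Introduction}

Let $\Sone=\R/\Z$, let $\alpha$ be irrational and let $A:\Sone\to\SL$ be continuous. The quasiperiodic cocycle $(\alpha,A)$ is the skew product $(x,w)\mapsto(x+\alpha,A(x)w)$ on $\Sone\times\R^2$. Its iterates are governed by the products
$$A^n(x)=A(x+(n-1)\alpha)\cdots A(x+\alpha)A(x).$$
The frequency will always be fixed, and we omit it from the notation. By subadditivity, the Lyapunov exponent (LE) is
\begin{equation}\label{LE}
L(A)=\lim_{n\to\infty}L_n(A)=\inf_{n\ge1}L_n(A),\qquad L_n(A)=\frac1n\int_{\Sone}\log\|A^n(x)\|\,dx .
\end{equation}
Thus $L$ is nonnegative and upper semicontinuous in the $C^0$ topology. It is unchanged when $A(x)$ is replaced by $B(x+\alpha)^{-1}A(x)B(x)$ with $B:\Sone\to\SL$ continuous.

Whether $L$ is continuous depends on the regularity. It is continuous among analytic cocycles, by Bourgain--Jitomirskaya \cite{BJ} and Jitomirskaya--Koslover--Schulteis \cite{JKS}. It is not continuous in $C^0$, by Furman \cite{F} and Bochi \cite{Bo}, nor in $C^\infty$, by Wang--You \cite{WY}. The Gevrey spaces lie between the analytic and the smooth category. A smooth $A$ belongs to $G^s$ if, for some $R>0$,
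$$\|A\|_{s,R}:=\sup_{k\ge0}\ \sup_{x}\frac{\|A^{(k)}(x)\|}{R^k(k!)^s}<\infty .$$
As in \cite{GWYZ,LTY}, $A_m\to A$ in $G^s$ means that $\|A_m-A\|_{s,R}\to0$ for some $R$.

Continuity for $s<2$ goes back to Klein \cite{Kl}. It was proved for all Diophantine frequencies by Cheng--Ge--You--Zhou \cite{CGYZ}, and for a larger class by X.~Wang \cite{W}. Discontinuity for $s>2$ was proved by Ge--Wang--You--Zhao \cite{GWYZ} for frequencies of bounded type, and by Liang--Tao--You \cite{LTY} for almost every frequency. More recently, Xu--Zhang \cite{XZ} obtained discontinuity in the energy for a fixed Gevrey potential. To state the result of \cite{LTY} we need two arithmetic conditions.

\begin{definition}
Let $p_m/q_m$ be the convergents of $\alpha$.
\begin{itemize}
\item $\alpha$ is strong Diophantine, written $\alpha\in\SDC$, if there are $\gamma,\tau>0$ such that $q_{m+1}\le\gamma^{-1}q_m(\log q_m)^\tau$ for all large $m$.
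\item For $\tau>1$, $\alpha\in\DC(\tau)$ if there is $\gamma>0$ such that $q_{m+1}\le\gamma^{-1}q_m^\tau$ for all $m$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{LTY}}]\label{thm.main}
Let $\alpha\in\SDC$. Then $L$ is continuous on $G^s(\Sone,\SL)$ for every $1<s<2$, and has a point of discontinuity in $G^s(\Sone,\SL)$ for every $s>2$.
\end{theorem}

The purpose of this paper is to give a simple proof of Theorem \ref{thm.main}. Since $\SDC\subset\DC(\tau)$ for every $\tau>1$, it follows from the next two statements by taking $\tau$ close to $1$.

\begin{theorem}\label{thm.disc}
Let $\alpha\in\DC(\tau)$, $s>1+\tau$ and $\lambda>1$. There are $A,\widetilde A_m\in G^s(\Sone,\SL)$ such that $\widetilde A_m\to A$ in $G^s$ and
$$\limsup_{m\to\infty}L(\widetilde A_m)\le0.9\log\lambda,\qquad L(A)\ge0.95\log\lambda .$$
\end{theorem}

\begin{theorem}\label{thm.cont}
Let $\alpha\in\DC(\tau)$ and $1<s<1+1/\tau$. Then $L$ is continuous on $G^s(\Sone,\SL)$.
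\end{theorem}

Theorem \ref{thm.disc} contains \cite[Theorem 1.3]{LTY}. Theorem \ref{thm.cont} is a special case of \cite[Theorem 6.3]{CGYZ}, which is quoted in \cite{LTY}. We prove it as well, so that Theorem \ref{thm.main} rests on textbook facts only. A change of norm in the construction also gives the remaining examples of \cite{LTY}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{LTY}}]\label{thm.other}
If $\log q_{m+1}=O(q_m^\sigma)$ for some $0<\sigma<1$, then $L$ has a point of discontinuity in $C^\infty(\Sone,\SL)$. If $\log q_{m+1}=O(q_m)$, then it has one in $C^l(\Sone,\SL)$ for each integer $l\ge1$.
\end{theorem}

Here is the idea of the construction. The mechanism of discontinuity is that of Wang--You \cite{WY}. If the expanding and contracting directions nearly coincide on a whole interval, then a tiny perturbation sends one to the other there, and growth cancels. The difficulty is to produce such a cocycle with positive LE. In \cite{WY,GWYZ,LTY,XZ} this is done by an induction of the type introduced by Young \cite{Y}. At each scale one estimates the singular values and singular directions of long products, together with their derivatives, and then corrects the cocycle so that the angle takes a prescribed form.

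We prescribe the invariant directions first and let them define the cocycle:
$$A_n(x)=B_n(x+\alpha)\begin{pmatrix}a_n(x)&0\\0&a_n(x)^{-1}\end{pmatrix}B_n(x)^{-1}.$$
On a small interval $I_n$ the columns of $B_n$ are $(1,0)$ and $(K_n,1)$, with $K_n$ huge. We obtain $B_{n+1}$ by multiplying $B_n$ by explicit shears along a tower over $I_n$. A $2\times2$ identity shows that this changes $A_n$ only on $I_n$, by about $1/K_n$, and at the two ends of the tower, by much less. Three simplifications result. The LE of $A_n$ is that of a diagonal cocycle, so the lower bound for the limit is just upper semicontinuity. All derivative estimates follow from submultiplicativity of one fixed norm. Finally, only a lower bound on returning times is needed, and not their exact values.

Several ingredients have a history. Obtaining nonuniform hyperbolicity as a limit of uniform hyperbolicity goes back to Millionshchikov \cite{M} and Herman \cite{He}, and building an example from successive conjugations goes back to Anosov--Katok \cite{AK}. Lowering the LE by exchanging directions is the idea of Ma\~n\'e, Knill \cite{Kn} and Bochi \cite{Bo}. Rescaled cutoffs of a smaller Gevrey index are used in \cite{GWYZ,LTY}, and logarithmic interpolation across a cutoff region appears in \cite{XZ}. The proof of Theorem \ref{thm.cont} is a streamlined form of the scheme of Goldstein--Schlag \cite{GS} and Klein \cite{Kl}. It uses the interpretation of the avalanche principle through negative curvature, found in \cite{O,S}.

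Sections 2 and 3 contain the elementary facts on matrices, norms and rotations. In Section 4 we deduce Theorem \ref{thm.disc} from a proposition, which is proved in Section 5. Section 6 proves Theorem \ref{thm.cont}. Section 7, which is not needed for Theorem \ref{thm.main}, proves Theorem \ref{thm.other}.

\section{Shears and Gevrey norms}

\subsection{Products of shears}
Let
$$D(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad U(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad V(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix}.$$
All identities in this subsection are checked by multiplying the matrices. First,
\begin{equation}\label{commute}
D(a)V(c)=V(c/a^2)D(a),\qquad U(b)D(a)=D(a)U(b/a^2).
\end{equation}
For $K\ge1$ and $0\le d\le1$, put
\begin{equation}\label{defP}
P(K,d):=U(-K)\,V\Big(\frac{1-d}K\Big)\,U(K)=\begin{pmatrix}d&-K(1-d)\\(1-d)/K&2-d\end{pmatrix}.
\end{equation}
This is a shear of size at most $1/K$, seen in the frame $U(K)$. Clearly $P(K,1)=\Id$ and $\|P(K,d)\|\le5K$. For $d>0$ we have the factorization
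\begin{equation}\label{gauss}
P(K,d)=V(w/K)\,D(d)\,U(-Kw),\qquad w=d^{-1}-1,
\end{equation}
which drives the construction. For $d=0$ we have the cancellation
\begin{equation}\label{cancel}
D(b)\,P(K,0)\,D(a)=\begin{pmatrix}0&-Kb/a\\a/(Kb)&2/(ab)\end{pmatrix}.
\end{equation}

\subsection{A Gevrey norm and cutoff functions}
Fix $s>1$. For a smooth scalar or matrix function $F$ on $\Sone$, let
\begin{equation}\label{norm}
\|F\|_{*,x}=\sum_{k\ge0}\frac{\|F^{(k)}(x)\|}{(k!)^s},\qquad\|F\|_*=\sup_x\|F\|_{*,x},
\end{equation}
where matrices carry the operator norm. The Leibniz rule and $\binom kj\le\binom kj^s$ give
\begin{equation}\label{submult}
\|FG\|_{*,x}\le\|F\|_{*,x}\|G\|_{*,x}.
\end{equation}
The functions with $\|F\|_*<\infty$ form a Banach algebra, and convergence in it implies convergence in $G^s$. If $F$ takes values in $\SL$, then $\|F^{-1}\|_*=\|F\|_*$, because $F^{-1}$ is the transpose of $F$ conjugated by a quarter turn.

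\begin{lemma}\label{lem.cutoff}
Let $0<\kappa<s-1$. There are smooth functions $\chi_\delta:\Sone\to[0,1]$, $0<\delta<\frac12$, supported in $(-\delta,\delta)$ and equal to $1$ on $[-\frac34\delta,\frac34\delta]$, such that for all $H\in\R$
$$\|\chi_\delta\|_*\le2e^{\omega(\delta)},\qquad\|e^{H\chi_\delta}\|_*\le e^{2|H|+\omega(\delta)},$$
where $\omega(\delta)=o(\delta^{-1/\kappa})$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Choose $1<\nu<s-\kappa$. Since $\nu>1$, there is $\chi:\R\to[0,1]$ of class $G^\nu$, supported in $(-1,1)$ and equal to $1$ on $[-\frac34,\frac34]$; see \cite[\S1.4]{Ho}. Let $\chi_\delta(x)=\chi(x/\delta)$ for $|x|\le\frac12$. The norm
$$[f]=\sum_{k\ge0}\frac{\rho^k\sup|f^{(k)}|}{(k!)^\nu}$$
is submultiplicative, and $[\chi]\le2$ if $\rho>0$ is small. Hence $[e^{H\chi}]\le e^{2|H|}$ by the exponential series. For $f=\chi$ and $f=e^{H\chi}$, comparison term by term gives
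$$\|f(\cdot/\delta)\|_*\le[f]\,e^{\omega(\delta)},\qquad e^{\omega(\delta)}:=\sup_{k\ge0}\frac{(\rho\delta)^{-k}}{(k!)^{s-\nu}}.$$
Since $y^k/k!\le e^y$, we have $\omega(\delta)\le(s-\nu)(\rho\delta)^{-1/(s-\nu)}=o(\delta^{-1/\kappa})$.
\end{proof}

\section{Estimates of the returning times}

Write $\|y\|_\Z=\dist(y,\Z)$. We use the classical facts that $\frac1{2q_{m+1}}<|q_m\alpha-p_m|<\frac1{q_{m+1}}$ and that $\|k\alpha\|_\Z\ge|q_{m-1}\alpha-p_{m-1}|$ for $0<k<q_m$.

\begin{lemma}\label{lem.return}
\begin{enumerate}
\item If $0<k<q_m$, then $\|k\alpha\|_\Z>1/(2q_m)$.
\item Every point of $\Sone$ is within $2/q_m$ of some $k\alpha$ with $0\le k<q_m$.
\item If $\alpha\in\DC(\tau)$, there is $c>0$ such that, for every $\delta>0$, any two visits of an orbit to $[-\delta,\delta]$ are at least $c\delta^{-1/\tau}$ steps apart.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), $k\alpha$ is within $1/q_m$ of $kp_m/q_m$, and the latter points run through all multiples of $1/q_m$. For (3), let the visits be $k$ steps apart, with $q_{m-1}\le k<q_m$. Then $2\delta\ge\|k\alpha\|_\Z>1/(2q_m)\ge\gamma/(2k^\tau)$.
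\end{proof}

\section{Proof of Theorem \ref{thm.disc}: Discontinuity of LE in $G^s$ topology}

Let $\varepsilon=\frac1{20}$. We use the following settings, where $n\ge n_0$ and $n_0$ is large.
\begin{itemize}
\item The scales: $h_n=(4/3)^n$, $K_n=e^{h_n}$ and $N_n=\lceil63h_n/\log\lambda\rceil$. Note that $\sum_{j<n}h_j\le3h_n$.
\item The critical intervals: fix $\kappa$ with $\tau<\kappa<s-1$, and let $\delta_n=h_n^{-\kappa}$ and $I_n=[-\delta_n,\delta_n]$. Then
\begin{equation}\label{delta}
\delta_{n+1}\le\tfrac34\delta_n,\qquad h_n\delta_n\to0 .
\end{equation}
\item The multipliers: $d_n=\exp(-\frac13h_n\chi_{\delta_n})$. Thus $0<d_n\le1$, the function $d_n-1$ is supported in the interior of $I_n$, and $d_n=K_n/K_{n+1}$ on $I_{n+1}$.
\item The diagonal entries and their products along orbits:
$$a_n=\lambda\prod_{j=n_0}^{n-1}d_j,\qquad a_{n,k}(x)=\prod_{i=0}^{k-1}a_n(x+i\alpha)\quad(k\ge0).$$
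\end{itemize}

\begin{lemma}\label{lem.H}
If $n_0$ is large enough, then for all $n\ge n_0$:
\begin{description}
\item[(H1)] $\|d_n^{\pm1}\|_*\le e^{3h_n/4}$, and $\|\chi_\delta\|_*\le e^{3h_n/4}$ whenever $\delta_{n+1}<\delta\le\delta_n$.
\item[(H2)] The intervals $I_n+k\alpha$, $|k|\le N_n+1$, are pairwise disjoint.
\item[(H3)] $\|1/a_{n,k}\|_*\le e^{3h_n}\lambda^{-(1-\varepsilon)k}$ for all $k\ge0$.
\end{description}
\end{lemma}

\begin{proof}
For $\delta_{n+1}<\delta\le\delta_n$ we have $\omega(\delta)=o(h_n)$, so (H1) follows from Lemma \ref{lem.cutoff}. By Lemma \ref{lem.return}(3), visits to $I_j$ are at least $ch_j^{\kappa/\tau}$ steps apart. Since $\kappa/\tau>1$, this gives (H2). It also shows that at most $1+c^{-1}kh_j^{-\kappa/\tau}$ of any $k$ consecutive points of an orbit lie in $I_j$. Now $\|1/d_j\|_{*,y}$ equals $1$ for $y\notin I_j$, and is at most $e^{h_j}$ for $y\in I_j$. Hence by \eqref{submult},
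$$\log\|1/a_{n,k}\|_{*,x}\le-k\log\lambda+\sum_{j=n_0}^{n-1}h_j+\frac kc\sum_{j\ge n_0}h_j^{1-\kappa/\tau}.$$
The last series converges, so the last term is at most $\varepsilon k\log\lambda$ if $n_0$ is large.
\end{proof}

In particular,
\begin{equation}\label{growth}
e^{-3h_n}\lambda^{(1-\varepsilon)k}\le a_{n,k}(x)\le\lambda^k\qquad(x\in\Sone,\ k\ge0).
\end{equation}
The following proposition is proved in the next section.

\begin{prop}\label{prop}
There are smooth maps $B_n:\Sone\to\SL$, $n\ge n_0$, such that, with
$$A_n(x):=B_n(x+\alpha)\,D(a_n(x))\,B_n(x)^{-1},$$
the following hold.
\begin{description}
\item[$(1)_n$] $B_n=U(K_n)$ on $I_n$.
\item[$(2)_n$] $\|B_n\|_*\le e^{27h_n}$.
\item[$(3)_n$] $\|A_{n-1}^{-1}A_n-\Id\|_*\le2e^{-h_{n-1}/4}$ if $n>n_0$.
\end{description}
\end{prop}

Since $\sum_ne^{-h_n/4}<\infty$, property $(3)_n$ shows that $A_n$ is bounded and Cauchy for $\|\cdot\|_*$. Let $A\in G^s(\Sone,\SL)$ be its limit.

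\subsection{The lower bound of LE}
The cocycle $A_n$ is conjugate to $D(a_n)$, so $L(A_n)\ge(1-\varepsilon)\log\lambda$ by \eqref{growth}. By upper semicontinuity,
$$L(A)\ge\limsup_{n\to\infty}L(A_n)\ge0.95\log\lambda .$$

\subsection{The upper bound of LE}
For large $m$ put $q=q_m$ and $\delta=1/(4q)$, and let $n$ be determined by $\delta_{n+1}<\delta\le\delta_n$. Then $n\to\infty$ as $m\to\infty$. Define
$$\widetilde A_m=A_n\,V(\chi_\delta/K_n).$$
By (H1) we have $\|\chi_\delta/K_n\|_*\le e^{-h_n/4}$, so $\|\widetilde A_m-A\|_*\to0$. As $\chi_\delta$ is supported in $I_n$, property $(1)_n$ and \eqref{defP} give
$$M(x):=B_n(x+\alpha)^{-1}\widetilde A_m(x)B_n(x)=D(a_n(x))\,P\big(K_n,1-\chi_\delta(x)\big).$$

We estimate $M^q$. By Lemma \ref{lem.return}(1), the intervals $[-\delta,\delta]-k\alpha$, $0\le k<q$, are pairwise disjoint. If $x$ lies in none of them, then $M^q(x)=D(a_{n,q}(x))$. If $x$ lies in the one with index $k$, then
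$$M^q(x)=D\big(a_{n,q-k}(x+k\alpha)\big)\,P\big(K_n,1-\chi_\delta(x+k\alpha)\big)\,D\big(a_{n,k}(x)\big).$$
In both cases \eqref{growth} gives $\|M^q(x)\|\le5e^{7h_n}\lambda^q$. If moreover $x+k\alpha\in[-\frac34\delta,\frac34\delta]$, the middle factor is $P(K_n,0)$, and \eqref{cancel} and \eqref{growth} give
$$\|M^q(x)\|\le5e^{7h_n}\lambda^{|q-2k|+\varepsilon q}.$$
For each $k$ this happens on a set of measure $3/(8q)$, and these sets are disjoint. Hence by \eqref{LE},
$$L(\widetilde A_m)=L(M)\le L_q(M)\le\frac{7h_n+\log5}q+\Big(1+\varepsilon-\frac3{8q^2}\sum_{k=0}^{q-1}\big(q-|q-2k|\big)\Big)\log\lambda .$$
The sum equals $2\lfloor q^2/4\rfloor$, and $h_n/q\le4h_n\delta_n\to0$ by \eqref{delta}. Therefore
$$\limsup_{m\to\infty}L(\widetilde A_m)\le\Big(\frac{13}{16}+\varepsilon\Big)\log\lambda<0.9\log\lambda .$$
This proves Theorem \ref{thm.disc}.\qed

\section{Proof of Proposition \ref{prop}}

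We start with the constant map $B_{n_0}=U(K_{n_0})$. Suppose that $B_n$ satisfies $(1)_n$ and $(2)_n$. We abbreviate $B_n,a_n,d_n,h_n,I_n,K_n,N_n$ to $B,a,d,h,I,K,N$.

\medskip\noindent\textit{Construction of $B_{n+1}$.}
Let $w=d^{-1}-1$. It is supported in the interior of $I$, and $\|w\|_*\le2e^h$ by (H1). We transport the two shears in \eqref{gauss} along the orbit, the lower one forward and the upper one backward, so that both decay. Namely, let
$$Q_k(x)=V\Big(\frac{w(x)}{K\,a_{n,k}(x)^2}\Big)\quad(k\ge1),\qquad Q_k(x)=U\Big(\frac{K\,w(x)}{a_{n,|k|}(x+k\alpha)^2}\Big)\quad(k\le0).$$
By (H3) and $2(1-\varepsilon)\ge1$,
\begin{equation}\label{Qsmall}
\|Q_k^{\pm1}-\Id\|_*\le2e^{8h}\lambda^{-|k|}\qquad(k\in\Z).
\end{equation}
By \eqref{commute},
\begin{equation}\label{Qk}
Q_{k+1}(x)\,D(a(x+k\alpha))=D(a(x+k\alpha))\,Q_k(x)\qquad(k\ne0).
\end{equation}
For $k=0$, \eqref{commute} and \eqref{gauss} give instead
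\begin{equation}\label{Q0}
Q_1\,D(ad)\,Q_0^{-1}=D(a)\,V(w/K)\,D(d)\,U(-Kw)=D(a)\,P(K,d).
\end{equation}
Now define
$$Q(x+k\alpha)=Q_k(x)\quad\text{for }x\in I,\ |k|\le N,\qquad Q=\Id\quad\text{elsewhere}.$$
This is well defined by (H2). It is smooth because each $Q_k$ equals $\Id$ near the endpoints of $I$. Let $B_{n+1}=BQ$.

\medskip\noindent\textit{Verifying $(1)_{n+1}$.}
On $I$ we have $B_{n+1}=U(K)U(Kw)=U(K/d)$, and $K/d=K_{n+1}$ on $I_{n+1}$.

\medskip\noindent\textit{Verifying $(2)_{n+1}$.}
By \eqref{Qsmall}, $\|Q\|_*\le1+2e^{8h}\le e^{9h}$. Hence $\|B_{n+1}\|_*\le e^{36h}=e^{27h_{n+1}}$.

\medskip\noindent\textit{Verifying $(3)_{n+1}$.}
Since $a_{n+1}=ad$, we have
$$A_n^{-1}A_{n+1}=BEB^{-1},\qquad E(y):=D(a(y))^{-1}\,Q(y+\alpha)\,D(a(y)d(y))\,Q(y)^{-1}.$$
Recall that $d=1$ outside $I$. By (H2), \eqref{Qk} and \eqref{Q0}, for $x\in I$,
$$E(x)=P(K,d(x)),\qquad E(x+N\alpha)=Q_N(x)^{-1},\qquad E(x-(N+1)\alpha)=Q_{-N-1}(x),$$
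and $E=\Id$ outside these three translates of $I$. On $I$ we have $B=U(K)$, so $BEB^{-1}=V((1-d)/K)$ by \eqref{defP}, and (H1) gives
$$\|(1-d)/K\|_*\le2e^{-h/4}.$$
At a point $y$ of the other two intervals, $(2)_n$, \eqref{Qsmall} and $\lambda^N\ge e^{63h}$ give
$$\|B(E-\Id)B^{-1}\|_{*,y}\le e^{54h}\cdot2e^{8h}\lambda^{-N}\le2e^{-h}.$$
This proves $(3)_{n+1}$ and completes the induction.\qed

\section{Proof of Theorem \ref{thm.cont}: Continuity of LE in $G^s$ topology}

Fix $C_0,R\ge1$, and let $\mathcal B$ be the set of $A:\Sone\to\SL$ with $\|A\|_{s,R}\le C_0$. A convergent sequence in $G^s$ lies in such a set, together with its limit. So it suffices to show that $L$ is continuous on $\mathcal B$ in the $C^0$ topology. In this section $C>0$ and $0<c<1$ denote constants depending only on $\alpha,\tau,s,C_0,R$.

For $A\in\mathcal B$ let $u_n(x)=\frac1n\log\|A^n(x)\|$ and $L_n=L_n(A)$. Then
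\begin{equation}\label{invariance}
0\le u_n\le C,\qquad|u_n(x+\alpha)-u_n(x)|\le C/n .
\end{equation}

\begin{lemma}\label{lem.L1}
$\|u_n-L_n\|_{L^1}\le Cn^{-c}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil n\log(4C_0)\rceil$ and $r=(eR\ell^{s-1})^{-1}$, so that $r\ge cn^{1-s}$ and
$$\|A^{(k)}(x)\|\,r^k/k!\le C_0e^{-k}\qquad(0\le k\le\ell).$$
Fix $x_0$, and let $T_j(z)$ be the Taylor polynomial of degree $\ell-1$ of $z\mapsto A(x_0+j\alpha+rz)$ at $0$. It is bounded by $2C_0$ on the complex disc $|z|\le1$, and its error on $[-1,1]$ is at most $C_0e^{-\ell}$. So $F=T_{n-1}\cdots T_0$ satisfies
$$\|F(z)-A^n(x_0+rz)\|\le n(2C_0)^{n-1}C_0e^{-\ell}\le\tfrac12\qquad(-1\le z\le1).$$
Thus $v=\frac1n\log\|F\|$ is subharmonic, $v\le\log(2C_0)$ on the unit disc, $v(0)=u_n(x_0)\ge0$, and $|v(z)-u_n(x_0+rz)|\le1/n$ on $[-1,1]$.

By the Poisson--Jensen formula \cite[\S4.5]{R} and Harnack's inequality, these bounds on $v$ give the standard representation
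$$v(z)=\int_{|\zeta|<1/2}\log|z-\zeta|\,d\mu(\zeta)+g(z)\qquad(|z|\le\tfrac14),$$
where $\mu$ is a positive measure of mass at most $C$ and $|\nabla g|\le C$. Since $\log(1+y)\le\sqrt y$,
$$\big|\log|z+t-\zeta|-\log|z-\zeta|\big|\le|t|^{1/2}\big(|z-\zeta|^{-1/2}+|z+t-\zeta|^{-1/2}\big).$$
Hence $\int_{-1/8}^{1/8}|v(z+t)-v(z)|\,dz\le C|t|^{1/2}$ for real $|t|\le\frac18$. Returning to $u_n$ and integrating over $x_0$, we get
\begin{equation}\label{modulus}
\|u_n(\cdot+t)-u_n\|_{L^1}\le C(n^{s-1}|t|)^{1/2}+C/n
\end{equation}
for $|t|\le r/8$. For larger $|t|$ the same bound holds because $u_n$ is bounded.

Choose $\theta$ with $\tau(s-1)<\theta<1$, and $m$ with $q_m\le n^\theta<q_{m+1}$. Then $q_m\ge(\gamma n^\theta)^{1/\tau}$. By Lemma \ref{lem.return}(2), any $y\in\Sone$ is $k\alpha+t$ with $0\le k<q_m$ and $|t|\le2/q_m$. By \eqref{invariance} and \eqref{modulus},
$$\|u_n(\cdot+y)-u_n\|_{L^1}\le Cq_m/n+C(n^{s-1}/q_m)^{1/2}\le Cn^{-c}.$$
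Integrating over $y$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem.double}
$\min\{L_{2n},\,2(L_{2n}-L_{4n})\}\le L_n-L_{2n}+Cn^{-c}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The group $\SL$ acts isometrically on the hyperbolic upper half plane, and $\dist(i,g\cdot i)=2\log\|g\|$. This space is Gromov hyperbolic \cite[III.H.1]{BH}. That is, for any base point $o$, the product $(y|z)=\frac12\big(\dist(o,y)+\dist(o,z)-\dist(y,z)\big)$ satisfies
\begin{equation}\label{gromov}
(y|z)\ge\min\{(y|w),(w|z)\}-C\qquad\text{for all }y,z,w,
\end{equation}
with an absolute constant. Let $z_j=A^{jn}(x)^{-1}\cdot i$ for $0\le j\le4$. For $j<k$,
$$\dist(z_j,z_k)=2(k-j)n\,u_{(k-j)n}(x+jn\alpha).$$
By Lemma \ref{lem.L1} we can choose $x$ so that all ten of these distances are within $Cn^{1-c}$ of their means $2(k-j)nL_{(k-j)n}$. Take $o=z_2$. Up to errors $O(n^{1-c})$,
$$(z_1|z_3)=2n(L_n-L_{2n}),\qquad(z_1|z_0)=(z_4|z_3)=2nL_{2n},\qquad(z_0|z_4)=4n(L_{2n}-L_{4n}).$$
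Apply \eqref{gromov} twice along the chain $z_1,z_0,z_4,z_3$, and divide by $2n$.
\end{proof}

We now prove Theorem \ref{thm.cont}. As $L$ is nonnegative and upper semicontinuous, we need only prove lower semicontinuity at an $A\in\mathcal B$ with $L(A)>0$. Let $0<\eta<L(A)/8$, and let $\epsilon_j=C2^{-cj}$ be the error in Lemma \ref{lem.double} for $n=2^j$. For $A'\in\mathcal B$ put $e_j=L_{2^j}(A')-L_{2^{j+1}}(A')\ge0$. Fix $j_0$ so large that $\sum_{j\ge j_0}\epsilon_j<\eta$ and $L_{2^{j_0}}(A)-L_{2^{j_0+1}}(A)<\eta$. If $A'$ is uniformly close to $A$, then $e_{j_0}<\eta$ and $L_{2^{j_0}}(A')>L(A)-\eta$.

We claim that $2e_{j+1}\le e_j+\epsilon_j$ for all $j\ge j_0$. Let $k\ge j_0$, and suppose that this holds for $j_0\le j<k$. Summing, we see that $S=e_{j_0}+\dots+e_k$ satisfies $2(S-e_{j_0})\le S+\eta$, so $S<3\eta$. Therefore
\begin{equation}\label{last}
L_{2^{k+1}}(A')=L_{2^{j_0}}(A')-S>L(A)-4\eta>4\eta>e_k+\epsilon_k .
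\end{equation}
Lemma \ref{lem.double} with $n=2^k$ now forces $2e_{k+1}\le e_k+\epsilon_k$, which proves the claim. Letting $k\to\infty$ in \eqref{last} gives $L(A')\ge L(A)-4\eta$. This proves Theorem \ref{thm.cont}, and with it Theorem \ref{thm.main}.\qed

\section{Proof of Theorem \ref{thm.other}: Discontinuity of LE in $C^\infty$ and $C^l$ topology}

After Lemma \ref{lem.H}, the proof of Theorem \ref{thm.disc} used the choice of $\delta_n$ and the arithmetic condition only through \eqref{delta} and (H1)--(H3). It did not use the particular weights in \eqref{norm}, but only \eqref{submult} and completeness. So we change the weights and $\delta_n$, keep the other settings, and check (H1)--(H3). In both cases \eqref{delta} is clear for large $n$.

\subsection{The $C^\infty$ topology}
Let $\log q_{m+1}=O(q_m^\sigma)$. Choose $\sigma<\theta<1$ and $b>1/(1-\theta)$. Let $\delta_n=\exp(-h_n^\theta)$, and replace $(k!)^s$ in \eqref{norm} by $(k!)^2e^{k^b}$. Then \eqref{submult} still holds, and convergence for $\|\cdot\|_*$ implies convergence in $C^\infty$. The proof of Lemma \ref{lem.cutoff} with $\nu=2$ gives
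$$\omega(\delta)=\sup_{k\ge0}\Big(k\log\frac1{\rho\delta}-k^b\Big)\le\Big(\log\frac1{\rho\delta}\Big)^{b/(b-1)},$$
which is $o(h_n)$ for $\delta_{n+1}<\delta\le\delta_n$. As in Lemma \ref{lem.return}(3), visits to $I_n$ are at least $ch_n^{\theta/\sigma}$ steps apart for large $n$. So the proof of Lemma \ref{lem.H} applies with $\theta/\sigma>1$ in place of $\kappa/\tau$.

\subsection{The $C^l$ topology}
Choose $\beta$ with $\log(4q_{m+1})\le\beta q_m$ for all $m$. Let $\delta_n=e^{-h_n/(20l)}$ and $\|F\|_{*,x}=\sum_{k\le l}\|F^{(k)}(x)\|/k!$, and take $\lambda$ large in terms of $l$ and $\beta$. The proof of Lemma \ref{lem.cutoff}, with $\nu=1$ and all sums truncated at $k=l$, gives $\omega(\delta)=l\log\frac1{\rho\delta}$. Since $\frac23+\frac1{20}<\frac34$, (H1) follows. As in Lemma \ref{lem.return}(3), visits to $I_n$ are at least $h_n/(20l\beta)$ steps apart, which gives (H2) for large $\lambda$.

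For (H3), note first that at any point $y$,
\begin{equation}\label{pointloss}
\log\|\lambda/a_n\|_{*,y}\le\frac34\sum_{n_0\le j<n,\ y\in I_j}h_j\le\min\Big\{3h_n,\ 60l\log\frac1{\|y\|_\Z}\Big\}.
\end{equation}
Consider $k\ge1$ consecutive points of an orbit, with $q_m\le k<q_{m+1}$. By Lemma \ref{lem.return}(1), all but at most one of them satisfy $\log(1/\|y\|_\Z)\le\log(4q_{m+1})\le\beta q_m$. For the exceptional point we use the bound $3h_n$ in \eqref{pointloss}.

Cut the orbit segment into at most $2k/q_m$ blocks of length at most $q_m$. By Lemma \ref{lem.return}(1) again, the point of a block that is $(i+1)$-th nearest to $0$ has $\|y\|_\Z\ge i/(4q_m)$. So the sum of $\log(1/\|y\|_\Z)$ over the nonexceptional points of a block is at most
$$\beta q_m+\sum_{i=1}^{q_m}\log\frac{4q_m}i\le(\beta+3)q_m .$$
Altogether $\log\|\lambda^k/a_{n,k}\|_*\le3h_n+120l(\beta+3)k$, which gives (H3) for large $\lambda$.\qed

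\end{document}
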